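\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
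\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}

\title[Regular linear forms lift to every regular orbit]
{Regular linear forms on a proper subalgebra of a simple Lie algebra lift to every regular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joseph and Fauquant-Millet suggested that the second member of an adapted pair for a subalgebra $\fa$ of a semisimple Lie algebra $\fg$ is the restriction of a regular nilpotent element of $\fg$. They proved this for truncated biparabolics of index one, and later for a family of adapted pairs in type $A$. We prove it for all subalgebras in all types, as a consequence of a stronger theorem. If $\fa$ contains no nonzero ideal of $\fg$, then every regular element of $\fa^*$ has a lift in every regular orbit $\cO$ of $\fg$. For algebraic $\fa$ these lifts form a variety of pure dimension $\dim\cO-\dim\fa$.
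\end{abstract}

\maketitle

\section{Introduction}

All Lie algebras are finite dimensional over $\C$; for other fields see Remark~\ref{field}. Let $\fg$ be semisimple with adjoint group $G$, and identify $\fg^*$ with $\fg$ by the Killing form. Let $\chi:\fg\to\fg/\!/G\cong\C^{\rk\fg}$ be the adjoint quotient. For a subalgebra $\fa\subset\fg$ and $\eta\in\fa^*$, the set of \emph{lifts} of $\eta$ is
\[
L_\eta=\{y\in\fg:\ y|_\fa=\eta\}.
\]
It is a coset of $\fa^\perp$. The form $\eta$ is \emph{regular}, written $\eta\in\fa^*_\reg$, if its stabilizer $\fa^\eta$ has the least possible dimension, which is called the index of $\fa$. An \emph{adapted pair} is a pair $(h,\eta)\in\fa\times\fa^*_\reg$ with $h\cdot\eta=-\eta$. The \emph{nullcone} $\cN(\fa)\subset\fa^*$ is the zero set of the homogeneous elements of positive degree in $S(\fa)^\fa$.

\subsection*{Previous results}
In \cite[1.4]{JF}, Joseph and Fauquant-Millet made the following Suggestion: \emph{if $(h,\eta)$ is an adapted pair, then $L_\eta$ contains a regular nilpotent element.} They assumed that $\fa$ is algebraic, has index at most $\rk\fg$, and is nondegenerately paired with its image under a Chevalley antiautomorphism. The main theorem of \cite{JF} proves the Suggestion for truncated biparabolics of index one. These are the derived algebras of the parabolics of $\mathfrak{sl}_{p+q}$ with two blocks of coprime sizes $p,q$. Joseph had earlier verified it for particular adapted pairs of certain centralizers and truncated Borel subalgebras; see \cite[1.5]{JF}.

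The strongest later result we know is that of Fauquant-Millet and Joseph \cite{FJ}. It proves the Suggestion for the adapted pairs constructed in \cite{J} for truncated biparabolics of type $A$. The introduction of \cite{FJ} raises two further problems about a truncated biparabolic $\fa$ of an arbitrary semisimple $\fg$.
\begin{itemize}
\item[(Q1)] Does every regular element of $\cN(\fa)$ have a regular nilpotent lift?
\item[(Q2)] In the coprime two-block case, \cite{FJ} shows that \emph{every} regular form has a regular nilpotent lift. Is this true in general?
\end{itemize}

For an arbitrary proper subalgebra of a simple Lie algebra there are results about generic forms. Liu \cite[\S9.1]{L} showed that the image in $\fa^*$ of a regular semisimple orbit contains a nonempty open set. Panyushev \cite[\S3]{P}, in connection with a question of Duflo, treats the corresponding generic statement for the regular nilpotent orbit. Such statements do not decide whether a given form lifts, and the forms occurring in adapted pairs are usually far from generic.

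\subsection*{New results}

\begin{mainthm}\label{A}
Let $\fa$ be a subalgebra of a semisimple Lie algebra $\fg$ that contains no nonzero ideal of $\fg$; for instance, any proper subalgebra of a simple $\fg$. Then for every $\eta\in\fa^*_\reg$ and every regular adjoint orbit $\cO\subset\fg$,
\[
\cO\cap L_\eta\neq\varnothing .
\]
If $\fa$ is algebraic, then $\cO\cap L_\eta$ has pure dimension $\dim\fg-\rk\fg-\dim\fa$.
\end{mainthm}

Taking for $\cO$ the regular nilpotent orbit, we obtain a positive answer to (Q2) whenever $\fa$ contains no simple factor of $\fg$. That condition is clearly necessary. In the case treated in \cite{JF}, the regular nilpotent lifts form a variety of pure dimension $(p-1)(q-1)+1$.

\begin{maincor}\label{B}
Let $\fa$ be any subalgebra of a semisimple Lie algebra $\fg$. Every regular element of $\cN(\fa)$ is the restriction of a regular nilpotent element of $\fg$. In particular this holds for the second member of every adapted pair.
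\end{maincor}

This answers (Q1) and proves the Suggestion, with none of the assumptions on $\fa$ made in \cite{JF}.

Theorem~\ref{A} follows from a criterion that also covers many singular forms. A \emph{polarization} of $\eta$ is a subalgebra of $\fa$ that is a maximal isotropic subspace for the form $\eta([\cdot,\cdot])$. Every regular form has a solvable polarization, and so does every form on a solvable Lie algebra.

\begin{mainthm}\label{C}
Let $\fa$ be any subalgebra of a semisimple Lie algebra $\fg$, and suppose that $\eta\in\fa^*$ has a solvable polarization.
\begin{enumerate}
\item For every $\gamma\in\fg/\!/G$, the regular elements of $\fg$ are dense in $L_\eta\cap\chi^{-1}(\gamma)$.
\item The following are equivalent:
\begin{itemize}
\item[(i)] $L_\eta$ meets every regular orbit of $\fg$;
\item[(ii)] $\fa\cap\fg^y=0$ for some $y\in L_\eta$;
\item[(iii)] there is no parabolic subalgebra $\fl\oplus\fm$ of $\fg$, with Levi factor $\fl$ and nilradical $\fm$, such that $\fa$ contains $\fm$ and a nonzero central element of $\fl$, and $\eta(\fm)=0$.
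\end{itemize}
\item If these conditions hold and $\fa$ is algebraic, then every fibre of $\chi:L_\eta\to\fg/\!/G$ has pure dimension $\dim\fg-\rk\fg-\dim\fa$.
\end{enumerate}
\end{mainthm}

The proof of (2) replaces $\fa$ by a solvable subalgebra $\fs$ on which $\eta$ is a character (Section~\ref{s:affine}), and then finds a Borel subalgebra meeting $\fs$ trivially (Section~\ref{s:borel}). It is uniform in the type of $\fg$. It proves existence, and does not reproduce the explicit Weyl group elements that \cite{JF,FJ} attach to their particular pairs.

\section{Standard facts}

For a Lie algebra $\fa$, let $\Int\fa$ be the group generated by the $\exp(\ad x)$, $x\in\fa$. If $\fa$ is a subalgebra of a larger Lie algebra, each element of $\Int\fa$ extends to an inner automorphism of the larger algebra, given by the same product of exponentials. We use such extensions without comment.

For a subspace $U\subset\fa$, write $U^\circ\subset\fa^*$ for its annihilator, and put
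\[
U^\eta=\{x\in\fa:\ \eta([x,U])=0\}.
\]
Then $(U^\eta)^\eta=U+\fa^\eta$ and $U\cdot\eta=(U^\eta)^\circ$. A polarization is a subalgebra $\fq$ with $\fq^\eta=\fq$. It contains $\fa^\eta$ and has dimension $\frac12(\dim\fa+\dim\fa^\eta)$.

A reductive Lie algebra $\fr$ is identified with its dual by a nondegenerate invariant symmetric form, and its adjoint quotient is again denoted by $\chi$. For a Borel subalgebra $\fb$ we have $\fb^\perp=[\fb,\fb]$. The value $\chi(x)$ depends only on the semisimple part of $x$. If $\fp$ is parabolic, then $\chi(x+v)=\chi(x)$ for $x\in\fp$ and $v\in\fp^\perp$.

Besides basic structure theory we use the following results.

\begin{itemize}
\item[(F1)] (Kostant \cite{K1,K2}.) In a reductive Lie algebra, each fibre of $\chi$ contains exactly one regular orbit. An element of $[\fb,\fb]$ is regular if and only if its components in all the simple root spaces are nonzero.
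\item[(F2)] (Vergne; Duflo; see \cite[1.12.10, 1.12.16]{D}.) Every linear form on a solvable Lie algebra has a polarization. Every regular linear form on any Lie algebra has a solvable polarization.
\item[(F3)] (Duflo--Vergne; see \cite[1.11.7]{D}.) If $\eta\in\fa^*_\reg$, then $\fa^\eta$ is abelian.
\item[(F4)] (Vinberg \cite{V}.) Let $B\subset G$ be a Borel subgroup and $X$ an irreducible $G$-variety. For an irreducible $B$-stable subvariety $Y\subset X$, let $c(Y)$ be the least codimension in $Y$ of a $B$-orbit. Then $c(Y)\le c(X)$.
\end{itemize}
Fact (F4) is needed only for the statements about dimension.

\section{Making a lift regular}

For nilpotent matrices, the existence of a strictly triangular perturbation with a single Jordan block is contained in the theorem of Krupnik and Leibman \cite{KL}. We need a version for all types and all elements, with arbitrarily small perturbations.

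\begin{lemma}\label{perturb}
Let $\fr$ be reductive, $\fb$ a Borel subalgebra and $\fn=[\fb,\fb]$. For every $x\in\fr$ there is $v\in\fn$ such that, for all $t\ne0$, the element $x+tv$ is regular and $\chi(x+tv)=\chi(x)$.
\end{lemma}

\begin{proof}
First let $x$ be a nilpotent element of $[\fr,\fr]$. Among the Borel subalgebras containing $x$, choose $\fb'$ with $\dim(\fb\cap\fb')$ maximal. Choose a Cartan subalgebra of $\fr$ in $\fb\cap\fb'$, and root vectors $e_\alpha$. Write $x=\sum x_\alpha e_\alpha$, the sum being over the roots of $\fb'$. Let $I$ be the set of simple roots $\alpha$ of $\fb'$ with $x_\alpha=0$.

Every $\alpha\in I$ is a root of $\fb$. Otherwise $-\alpha$ is a root of $\fb$. The Borel subalgebra $s_\alpha\fb'$, obtained from $\fb'$ by replacing $e_\alpha$ with $e_{-\alpha}$, would then contain $x$ and have a larger intersection with $\fb$.

Hence $v=\sum_{\alpha\in I}e_\alpha$ lies in $\fn$. By (F1) applied to $\fb'$, the element $x+tv$ is regular nilpotent for $t\neq0$.

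In general, let $x=x_s+x_n$ be the Jordan decomposition. The centralizer $\fl=\fr^{x_s}$ is a Levi factor of a parabolic $\fp=\fl\oplus\fm$, and $x_n\in[\fl,\fl]$. Since $\fb$ and $\fp$ contain a common Cartan subalgebra of $\fr$, the image of $\fn\cap\fp$ in $\fp/\fm\cong\fl$ is the derived algebra of a Borel subalgebra of $\fl$. By the first case there is $v\in\fn\cap\fp$ whose component $\bar v\in\fl$ makes $x_n+t\bar v$ regular nilpotent in $\fl$ for all $t\ne0$.

The element $y=x+tv\in\fp$ has $\fl$-component $x_s+(x_n+t\bar v)$. So $\chi(y)=\chi(x_s)=\chi(x)$. The operator $\ad y$ preserves the filtration $\fm\subset\fp\subset\fr$. On $\fm$ and on $\fr/\fp$ it has the same eigenvalues as $\ad x_s$, and these are nonzero. Hence $\dim\fr^y=\dim\fl^{x_n+t\bar v}=\rk\fr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
Let $\fq$ be a solvable polarization of $\eta$, and $Q\subset G$ the corresponding connected Lie subgroup. Since $\eta([\fq,\fq])=0$, the group $Q$ preserves the affine space $\eta+\fq^\circ\subset\fa^*$. Since $\fq\cdot\eta=\fq^\circ$, the orbit map $Q\to\eta+\fq^\circ$ is a submersion at the identity.

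Let $y\in L_\eta$. Choose a Borel subalgebra $\fb\supset\fq$ of $\fg$, and take $v\in\fb^\perp$ as in Lemma~\ref{perturb}, applied to $y$. Then $(y+tv)|_\fa\in\eta+\fq^\circ$. So for small $t$ there are $g_t\in Q$, tending to $1$ as $t\to0$, with $g_t\eta=(y+tv)|_\fa$. The elements
\[
y_t=g_t^{-1}(y+tv)
\]
lie in $L_\eta$, satisfy $\chi(y_t)=\chi(y)$, are regular for $t\neq0$, and tend to $y$.
\end{proof}

\begin{remark}\label{short}
This already proves the Suggestion. Let $(h,\eta)$ be an adapted pair. The surjection $\fg\to\fa^*$ commutes with $h$, so $\eta$ has a lift in the generalized eigenspace of $\ad h$ for the eigenvalue $-1$. That lift is nilpotent. By (F2) and Theorem~\ref{C}(1), it is a limit of regular nilpotent lifts.
\end{remark}

\section{Replacing a coadjoint orbit by an affine space}\label{s:affine}

In this section $\fa$ is an abstract Lie algebra.

\begin{lemma}\label{inherit}
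Suppose that $\eta\in\fa^*$ has a solvable polarization. Let $\fj$ be a solvable ideal of $\fa$, and let $\fa'$ be the subalgebra $\fj^\eta$. Then $\eta|_{\fa'}$ has a solvable polarization.
\end{lemma}

\begin{proof}
Let $\fq$ be a solvable polarization of $\eta$. Then $\fq'=(\fq+\fj)\cap\fa'$ is a solvable subalgebra. Both $\fq+\fj$ and $\fa'$ contain $\fa^\eta$, so
\[
(\fq')^\eta=(\fq+\fj)^\eta+(\fj^\eta)^\eta\subset\fq+\fj .
\]
Thus the orthogonal $R$ of $\fq'$ in $\fa'$ is contained in $\fq'$. It follows that the orthogonal of $R$ in $\fa'$ is $\fq'$.

By (F2), $\eta|_{\fq'}$ has a polarization $\fq''$, which necessarily contains $R$. The orthogonal of $\fq''$ in $\fa'$ therefore lies in $\fq'$, and so equals $\fq''$. Hence $\fq''$ is a solvable polarization of $\eta|_{\fa'}$.
\end{proof}

The proof of the next proposition follows the Dixmier--Duflo scheme of induction through abelian and Heisenberg ideals \cite{D}. Lemma~\ref{perturb} supplies the reductive case.

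\begin{prop}\label{key}
Suppose that $\eta\in\fa^*$ has a solvable polarization. Then there is a solvable subalgebra $\fs\subset\fa$ with $\eta([\fs,\fs])=0$ and the following property.
\begin{itemize}
\item[(P)] For every $\xi\in\eta+\fs^\circ$ and every solvable subalgebra $\fc\subset\fa$, there is $g\in\Int\fa$ with $(g\eta)|_\fc=\xi|_\fc$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\dim\fa$. Let $\fq$ be a solvable polarization of $\eta$.

\smallskip
\emph{Case 1: $\fa$ is reductive.} Since $\fq$ is solvable,
\[
\tfrac12(\dim\fa+\dim\fa^\eta)=\dim\fq\le\tfrac12(\dim\fa+\rk\fa).
\]
So $\eta$ is regular and $\fq$ is a Borel subalgebra. Take $\fs=\fq$ and identify $\fa^*$ with $\fa$. Then $\eta\in[\fs,\fs]^\perp=\fs$ and $\xi\in\eta+[\fs,\fs]$, whence $\chi(\xi)=\chi(\eta)$.

Choose a Borel subalgebra $\fb\supset\fc$. By Lemma~\ref{perturb} there is $v\in\fb^\perp$ such that $\xi+v$ is regular and $\chi(\xi+v)=\chi(\eta)$. By (F1), $\xi+v$ is conjugate to $\eta$. It agrees with $\xi$ on $\fc$.

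\smallskip
\emph{Case 2: $\ker\eta$ contains a nonzero ideal $\fk$ of $\fa$.} Then $\fk\subset\fa^\eta\subset\fq$. So $\fk$ is solvable, and $\fq/\fk$ is a solvable polarization of the form induced on $\fa/\fk$. Let $\fs$ be the preimage of the subalgebra of $\fa/\fk$ given by induction. Every $\xi\in\eta+\fs^\circ$ vanishes on $\fk$, and $\Int\fa\to\Int(\fa/\fk)$ is onto. So (P) follows from (P) in $\fa/\fk$, applied to $(\fc+\fk)/\fk$.

\smallskip
\emph{Case 3: there is an abelian ideal $\fj$ with $\fa':=\fj^\eta\neq\fa$.} For $x\in\fj$ we have $(\ad x)^2=0$. Therefore
\begin{equation}\label{puk}
\exp(\ad\fj)\,\eta=\eta+\fj\cdot\eta=\eta+(\fa')^\circ .
\end{equation}
By Lemma~\ref{inherit}, induction applies to $\eta|_{\fa'}$. Let $\fs\subset\fa'$ be the resulting subalgebra.

Given $\xi$ and $\fc$, there is $g\in\Int\fa'$ such that $g\eta$ and $\xi$ agree on $\fc\cap\fa'$. Hence there is $\zeta\in\fa^*$ that agrees with $g\eta$ on $\fa'$ and with $\xi$ on $\fc$. Then $g^{-1}\zeta\in\eta+(\fa')^\circ$, so $\zeta$ is conjugate to $\eta$ by \eqref{puk}. This proves (P).

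\smallskip
\emph{Case 4: none of the above holds.} Let $\fk$ be an abelian ideal of $\fa$. As Case 3 fails, the ideal $[\fa,\fk]$ lies in $\ker\eta$. As Case 2 fails, $\fk$ is central and $\fk\cap\ker\eta=0$. In particular $\dim\fk\le1$.

Let $\fu$ be the largest nilpotent ideal of $\fa$. If $\fu$ were abelian, it would be central. Since $[\fa,\operatorname{rad}\fa]\subset\fu$, the radical would then be nilpotent, hence equal to $\fu$, and $\fa$ would be reductive. So $\fu$ is not abelian. Its centre is a line $\C e$, central in $\fa$, and we may take $\eta(e)=1$. Put
\[
\fj=\{x\in\fu:\ [x,\fu]\subset\C e\},\qquad V=\fj\cap\ker\eta,\qquad \fa'=\fj^\eta .
\]
Then $\fj$ is a nilpotent ideal of $\fa$ strictly containing $\C e$. Its centre is an abelian ideal of $\fa$, so it equals $\C e$. Thus $\fj=V\oplus\C e$ with $V\ne0$, and
\[
[v,w]=\omega(v,w)e\qquad(v,w\in V),
\]
where $\omega(v,w)=\eta([v,w])$ is a symplectic form on $V$. It follows that $\fa=\fa'\oplus V$ and $[\fa',V]\subset V$. The action of $\fa'$ on $V$ preserves $\omega$, because $e$ is central.

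By Lemma~\ref{inherit}, induction applies to $\eta|_{\fa'}$ and gives $\fs'\subset\fa'$. Adding $\C e$ to $\fs'$ preserves all its required properties, so assume $e\in\fs'$. By Lie's theorem, $V$ has an $\fs'$-stable Lagrangian subspace $W$. Put
\[
\fs=\fs'\oplus W .
\]
This is a solvable subalgebra, and $[\fs,\fs]\subset[\fs',\fs']+W\subset\ker\eta$.

Let $\xi$ and $\fc$ be as in (P). Replacing $\fc$ by $\fc+\fj$, we may assume that $\fc=\fc'\oplus V$, where $\fc'=\fc\cap\fa'$. We have $\xi(e)=1$ and $\xi(W)=0$. For $w\in W$ and $v\in V$,
\[
(\exp(\ad w)\xi)(v)=\xi(v)-\omega(w,v).
\]
Since $W$ is Lagrangian, we can choose $w\in W$ so that $\xi_1=\exp(\ad w)\xi$ vanishes on $V$. Since $w\in\fs$ and $\xi([\fs,\fs])=0$, the form $\xi_1$ still agrees with $\eta$ on $\fs$.

By (P) for $\fs'$, there is $g\in\Int\fa'$ such that $g\eta$ and $\xi_1$ agree on $\fc'$. As $g$ preserves $V$, both forms vanish on $V$. So they agree on $\fc$. Finally $w\in\fc$, so $\exp(-\ad w)$ preserves $\fc$. Hence $\exp(-\ad w)g\eta$ agrees with $\xi$ on $\fc$.
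\end{proof}

\section{Existence of lifts}\label{s:borel}

\begin{lemma}\label{trans}
Let $\fs$ be a solvable subalgebra of the semisimple Lie algebra $\fg$. Suppose that $\fs\cap\fb'\neq0$ for every Borel subalgebra $\fb'$. Then there are a parabolic subalgebra $\fl\oplus\fm$ and a nonzero central element $z$ of $\fl$ such that $z\in\fs$ and $\fm\subset[\fs,\fs]$.
\end{lemma}

\begin{proof}
Choose a Borel subgroup $B$ whose Lie algebra $\fb$ contains $\fs$, and let $N$ be its unipotent radical. Let $H$ be the identity component of the normalizer of $\fs$ in $B$. It is a connected solvable algebraic group with $\fs\subset\Lie H$. Write $H=T_1\ltimes U$, with $T_1$ a torus and $U\subset N$. Choose a maximal torus $T\supset T_1$ of $B$. Write $\fb=\ft\oplus\fn$ accordingly, and let $\fb^-$ be the opposite Borel subalgebra.

Let $u\in N$. Since $\fb\cap u\fb^-=u\ft$, the hypothesis gives $z\in\ft\setminus\{0\}$ with $uz\in\fs$. Being a semisimple element of $\Lie H$, the element $uz$ is $U$-conjugate to an element of $\Lie T_1\subset\ft$. That element is congruent to $z$ modulo $\fn$, so it equals $z$. Hence $z\in\fs$ and $u\in UN^z$, where $N^z$ is the stabilizer of $z$ in $N$.

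We have shown that $N$ is the union of the sets $UN^z$ for $0\ne z\in\fs\cap\ft$. Only finitely many distinct sets occur, since $N^z$ depends only on which roots vanish at $z$. So one of them is Zariski dense in $N$; fix the corresponding $z$. Then $Nz\subset\overline{Uz}\subset\fs$, and differentiating gives $[\fn,z]\subset\fs$. As $z\in\fs$, we obtain
\begin{equation}\label{roots}
\fg_\beta\subset[\fs,\fs]\quad\text{for every positive root $\beta$ with }\beta(z)\ne0 .
\end{equation}

Let $\fl\oplus\fm\supset\fb$ be the standard parabolic in which the simple roots of $\fl$ are the simple roots vanishing at $z$. Then $z$ is central in $\fl$. The Lie algebra $\fm$ is generated by those $\fg_\beta$ for which $\beta$ is the sum of one simple root outside $\fl$ and a combination of simple roots of $\fl$. These roots satisfy $\beta(z)\ne0$. So $\fm\subset[\fs,\fs]$ by \eqref{roots}.
\end{proof}

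\begin{proof}[Proof of Theorem~\ref{C}(2)]
(i)$\Rightarrow$(ii). The map $\chi|_{L_\eta}$ is surjective, and the regular elements form a dense open subset of $L_\eta$. By generic smoothness there is a regular $y\in L_\eta$ such that $d\chi_y$ is surjective on $\fa^\perp$. The kernel of $d\chi_y$ contains $[\fg,y]$, and equals it by dimension. Thus $\fa^\perp+[\fg,y]=\fg$. Taking orthogonals gives $\fa\cap\fg^y=0$.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails for $\fp=\fl\oplus\fm$ and a central element $z\neq0$ of $\fl$ lying in $\fa$. Every $y\in L_\eta$ lies in $\fm^\perp=\fp$. So $\ad y$ maps $\C z\oplus\fm\subset\fa$ into $\fm$, and has a nonzero kernel there. Thus (ii) fails.

(iii)$\Rightarrow$(i). Take $\fs\subset\fa$ as in Proposition~\ref{key}. Since $\eta([\fs,\fs])=0$, condition (iii) and Lemma~\ref{trans} give a Borel subalgebra $\fb'$ of $\fg$ with $\fs\cap\fb'=0$. Put $\fc=\fa\cap\fb'$.

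Let $\cO$ be a regular orbit, and choose $x\in\cO\cap\fb'$. As $\fs\cap\fc=0$, some $\xi\in\fa^*$ agrees with $\eta$ on $\fs$ and with $x$ on $\fc$. By (P), there is $g\in\Int\fa$ such that $g\eta$ agrees with $x$ on $\fa\cap\fb'$. Hence there is $y\in\fg$ with
\[
y|_\fa=g\eta,\qquad y|_{\fb'}=x|_{\fb'} .
\]
The second equation says that $y\in x+[\fb',\fb']$, so $\chi(y)=\chi(x)$. Thus $g^{-1}y$ lies in $L_\eta\cap\chi^{-1}(\chi(x))$. By part (1) this set contains a regular element, and by (F1) that element lies in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(3)]
Let $\fq$ be a solvable polarization of $\eta$. Its algebraic hull lies in $\fa$ and has the same derived algebra as $\fq$, so the hull is isotropic. By maximality, $\fq$ is the Lie algebra of a closed connected subgroup $Q\subset G$.

Let $\cB$ be the variety of Borel subalgebras of $\fg$. Put $d=\dim\cB$, so that $2d=\dim\fg-\rk\fg$, and let
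\[
\cB_k=\{\fb'\in\cB:\ \dim(\fq\cap\fb')=k\}.
\]
By (iii) and Lemma~\ref{trans}, $\cB_0\ne\varnothing$. We claim that $\dim\cB_k\le d-k$ whenever $\cB_k\neq\varnothing$.

Fix a Borel subgroup $B$ and put $X=G/Q$. Let $X_k\subset X$ be the locally closed set of points whose stabilizer in $B$ has dimension $k$. The sets $X_k$ and $\cB_k$ have the same preimage in $G$, under $g\mapsto gQ$ and $g\mapsto g^{-1}\fb$ respectively. So they have the same codimension. Since $X_0\ne\varnothing$, we have $c(X)=\dim X-\dim B$. For a component $Y$ of $X_k$ we have $c(Y)=\dim Y-\dim B+k$. Now (F4) gives $\dim Y\le\dim X-k$, which proves the claim.

Fix $\gamma\in\fg/\!/G$, and put
\[
F=L_\eta\cap\chi^{-1}(\gamma),\qquad Z=\{y\in\chi^{-1}(\gamma):\ y|_\fq=\eta|_\fq\}.
\]
For $\fb'\in\cB_k$, the set $\chi^{-1}(\gamma)\cap\fb'$ is a finite union of cosets of $(\fb')^\perp$. So $Z\cap\fb'$ is a finite union of cosets of $(\fb'+\fq)^\perp$, a space of dimension $d-\dim\fq+k$. Every element of $Z$ lies in some Borel subalgebra. By the claim,
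\[
\dim Z\le 2d-\dim\fq .
\]
On the other hand $Z\supset QF$. The set $QF$ maps onto $Q\eta$ with fibres isomorphic to $F$, and $\dim Q\eta=\dim\fa-\dim\fq$. Therefore $\dim F\le2d-\dim\fa$.

Finally, $F$ is defined by $\rk\fg$ equations in an affine space of dimension $\dim\fg-\dim\fa$. So every component of $F$ has dimension at least $2d-\dim\fa$.
\end{proof}

\section{Proofs of Theorem~\ref{A} and Corollary~\ref{B}}

\begin{proof}[Proof of Theorem~\ref{A}]
By (F2), Theorem~\ref{C} applies to $\eta$. The set $\cO\cap L_\eta$ is open in a fibre of $\chi|_{L_\eta}$. So both assertions follow once we verify condition (iii).

Suppose that (iii) fails for $\fp=\fl\oplus\fm$. Then $L_\eta\subset\fp$, so the open set $\{y\in\fp: y|_\fa\in\fa^*_\reg\}$ is nonempty. It therefore contains a regular semisimple element $y_0$ of $\fg$. Put $\eta_0=y_0|_\fa$. This form is regular and vanishes on $\fm$, so (iii) fails for $\eta_0$ too. Hence
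\[
\fa\cap\fg^y\ne0\qquad\text{for all }y\in L_{\eta_0}.
\]

By (F3), $\fa^{\eta_0}$ is abelian. So its elements that are semisimple in $\fg$ form a toral subalgebra $\fd$. The regular semisimple elements $y$ form a dense open subset of $L_{\eta_0}$. For each of them, $\fa\cap\fg^y$ lies in $\fa^{\eta_0}$ and consists of semisimple elements, so it lies in $\fd$.

Thus a dense subset of $L_{\eta_0}$ is covered by the centralizers $\fg^x$ with $0\ne x\in\fd$. Only finitely many distinct subspaces $\fg^x$ occur, since each is a sum of weight spaces of $\fd$. So $L_{\eta_0}\subset\fg^x$ for one such $x$. Then $\fa^\perp\subset\fg^x$, that is, $[x,\fg]\subset\fa$.

Now $\fg=\fg^x\oplus[x,\fg]$, and $\fg^x$ normalizes $[x,\fg]$. So the subalgebra generated by $[x,\fg]$ is a nonzero ideal of $\fg$. It is contained in $\fa$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
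Let $\fg_0$ be the largest ideal of $\fg$ contained in $\fa$, and $\fg_1$ the complementary ideal. Then $\fa=\fg_0\oplus\fa_1$, where $\fa_1=\fa\cap\fg_1$ contains no nonzero ideal of $\fg_1$.

Let $\eta=(\eta_0,\eta_1)$ be a regular element of $\cN(\fa)$. Both components are regular. Since $S(\fg_0)^{\fg_0}\subset S(\fa)^\fa$, the element $\eta_0\in\fg_0$ is nilpotent. By Theorem~\ref{A}, $\eta_1$ has a regular nilpotent lift $y_1\in\fg_1$. Then $\eta_0+y_1$ is a regular nilpotent lift of $\eta$.

Now let $(h,\eta)$ be an adapted pair, and let $f\in S(\fa)^\fa$ be homogeneous of degree $m>0$. Euler's identity gives $0=df_\eta(h\cdot\eta)=-mf(\eta)$. So $\eta\in\cN(\fa)$.
\end{proof}

\section{Complements}

\begin{remark}[Corrections inside the nilradical]
In \cite[1.8]{JF}, $\eta$ is represented by a nilpotent element $y_0\in\fg$. The correction added to $y_0$ lies in the nilradical, that is, in the orthogonal of the \emph{untruncated} parabolic. This sharper form also holds in general:

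\emph{Let $\fa$ be an ideal of a subalgebra $\hat\fa\subset\fg$, with $\hat\fa/\fa$ abelian. If $y_0\in\fg$ is nilpotent and $y_0|_\fa$ is regular, then $y_0+\hat\fa^\perp$ contains a regular nilpotent element.}

By Theorem~\ref{C}(1), it suffices to show that if $\eta\in\fa^*$ has a solvable polarization, then so does any extension $\hat\eta\in\hat\fa^*$. By induction we may assume that $\dim\hat\fa/\fa=1$.

If $\hat\fa^{\hat\eta}\subset\fa$, then $\dim\fa^\eta=\dim\hat\fa^{\hat\eta}+1$. By dimension, a polarization of $\eta$ is then a polarization of $\hat\eta$. Otherwise $\hat\fa=\fa\oplus\C x$ with $x\in\hat\fa^{\hat\eta}$. The solvable polarizations of $\eta$ form a nonempty projective variety, stable under the Zariski closure of $\exp(\C\ad x)$. Borel's fixed point theorem gives one, say $\fq$, that is normalized by $x$. Then $\fq\oplus\C x$ is a solvable polarization of $\hat\eta$.
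\end{remark}

\begin{remark}[Triangular completions]
Let $\fa=\fb$ be a Borel subalgebra with nilradical $\fn$. Theorem~\ref{C} applies to every form on $\fb$. A parabolic whose nilradical lies in $\fb$ contains $\fb$. So part (2) says: \emph{a coset $x+\fn$ meets every regular orbit if and only if $x$ lies in no proper parabolic subalgebra containing $\fb$.} This extends to all types the theorem of Ball, Gohberg, Rodman and Shalom \cite{BGRS} on the eigenvalues of matrices with a given triangular part.
\end{remark}

\begin{remark}[The hypotheses are needed]
The regularity of $\eta$ cannot be dropped from Theorem~\ref{A}. For $\fa=\fb\subset\mathfrak{sl}_2$, a nonzero form vanishing on $\fn$ has no nilpotent lift.

Nor can the regularity of $\cO$. The parabolic of $\mathfrak{sl}_n$ with blocks $(n-1,1)$ has dimension $n^2-n$, which exceeds the dimension of every nonregular orbit.

Finally, Theorem~\ref{C}(1) can fail without a solvable polarization. Let $\fa$ be the Levi subalgebra $\mathfrak{gl}_{n-1}$ of $\mathfrak{sl}_n$, with $n\ge4$, and let $\eta=0$. Then $0$ is a nilpotent lift. But every lift is a matrix of rank at most $2$, so no lift is regular.
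\end{remark}

\begin{remark}[Other fields]\label{field}
Fix the type of $\fg$ and the dimension of $\fa$. In a Chevalley basis, the existence assertion of Theorem~\ref{A} is a first-order sentence in the language of fields. It therefore holds over every algebraically closed field of characteristic zero, which is the setting of \cite{JF,FJ}. The deduction of Corollary~\ref{B} is valid over any such field.
\end{remark}

\end{document}
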